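\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fa}{\mathfrak{a}}
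\newcommand{\del}{\partial}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\resc}{{}^{\tau}\!}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{The Euler vector field and rescalable mixed twistor $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mochizuki's theorem on rescalable integrable mixed twistor $D$-modules: any twistor extension of the rescaled module comes from the Malgrange extension, and its $V$-filtration is regular and flat. We show that the Euler vector field acts locally finitely on the extension. The $V$-filtration then comes from a Rees module, and the theorem and the irregular Hodge filtration are obtained from the graded Nakayama lemma.
\end{abstract}

\section{Introduction}

\subsection{Background}

\subsubsection{Irregular Hodge filtrations}

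Twistor $\cD$-modules \cite{Sab05,Moc11,Moc15} allow irregular singularities, but they carry no Hodge filtration in general. Deligne \cite{DMR} found a substitute for exponential connections on curves. His construction was extended by Sabbah \cite{Sab10}, Yu \cite{Yu}, Esnault, Sabbah and Yu \cite{ESY}, and Sabbah and Yu \cite{SY}.

In \cite{Sab18}, Sabbah obtained such filtrations by rescaling the twistor variable by a parameter $\tau$, an operation due to Hertling and Sevenheck \cite{HS}, and by taking the $V$-filtration along $\tau=0$. He assumed that the rescaled module is regular and graded along $\tau=0$. One also has to assume that the module is algebraic in the twistor variable (see \cite{Sab24}).

\subsubsection{The rescalability theorem}

Mochizuki \cite[Theorem 1.5]{Moc21} proved that these properties are automatic once the rescaled module extends across $\tau=0$ as an integrable mixed twistor $\cD$-module. This is the central theorem of \cite{Moc21}. The irregular Hodge filtration, its functoriality, and the comparison with exponential Hodge modules are all built on it.

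His proof first constructs the Malgrange extension of an arbitrary integrable object \cite[\S2, \S3, \S5]{Moc21}. This requires a reduction to good-KMS modules, an extension theorem for good meromorphic flat bundles, Siu's extension theorem, a tower of blow-ups adapted to the irregular values, and Beilinson's gluing. The identification of the extension across $\tau=0$ uses tame harmonic bundles and a second induction by gluing \cite[\S6.2]{Moc21}. The regularity uses the blow-ups again and a third induction \cite[\S6.4]{Moc21}. Sabbah's later account \cite{Sab24} relies on these results, and we know of no other proof.

\subsection{Purpose of this paper}

We shall prove the rescalability theorem without any of those tools. From twistor theory we need only the four basic properties in \S\ref{ss;twistor}. No result of \cite{Moc21} is assumed.

\subsubsection{Notation}

Let $X$ be a complex manifold with local coordinates $x_1,\dots,x_n$. We write $z$ for the twistor variable of $X$, so that $\cR_X=\cO_{\C_z\times X}\langle z\del_1,\dots,z\del_n\rangle$ and $\widetilde{\cR}_X=\cR_X\langle z^2\del_z\rangle$. The $\widetilde{\cR}_X$-modules which underlie integrable mixed twistor $\cD$-modules form a category $\cC(X)$.

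We put $Y=\C_\tau\times X$ and call its twistor variable $\lambda$. We put $\cY=\C_\lambda\times Y$, $\fY=\PP^1_\lambda\times Y$, $\eth_i=\lambda\del_i$ and $\theta=\lambda\tau\del_\tau$. The projections of $\cY$ and $\fY$ to $X$ are denoted by $q$. We use the rings
\[
\pi^*\cR_X=\cO_{\cY}\langle\eth_1,\dots,\eth_n\rangle,\qquad
\pi^*\fR_X=\cO_{\fY}(*\infty)\langle\eth_1,\dots,\eth_n\rangle,\qquad
V_0\cR_Y=\pi^*\cR_X\langle\theta\rangle.
\]

The rescaling $\resc\cM$ of $\cM\in\cC(X)$ is its pull back to $\cY\cap\{\tau\ne0\}$ by $z=\lambda/\tau$. The object $\cM$ is {\em rescalable} if $\resc\cM$ is the restriction of some $\cM_0\in\cC(Y)$.

A {\em Malgrange extension} of $\cM$ is an extension $\fM$ to a module over $\cO_{\PP^1\times X}(*\infty)\langle z\del_i,z^2\del_z\rangle$ which, on $z\ne0$, is a holonomic $\cD$-module strongly regular along $\mu=1/z$ (Definition \ref{df;sr}). We regard it as a subsheaf of the direct image of $\cM$.

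Let $D=\{\tau=0\}\cup\{\lambda=\infty\}\subset\fY$. Let $\varphi_0$ be the blow-up of $\fY$ along $\{\lambda=\tau=0\}$, and let $\varphi_1$ be the map from the blow-up to $\PP^1\times X$ given by $z=\lambda/\tau$. The rescaling of $\fM$ is
$\resc\fM=\varphi_{0*}\bigl(\varphi_1^*\fM(*\varphi_0^{-1}D)\bigr)$.

\subsubsection{Statements}

\begin{thm}[Mochizuki]\label{thm;main}
Let $\cM\in\cC(X)$ be rescalable, and let $\cM_0\in\cC(Y)$ be any extension of $\resc\cM$.
\begin{itemize}
\item[\rm(i)] $\cM$ has a unique Malgrange extension $\Upsilon(\cM)$, and $\cM_0(*\tau)=\resc\,\Upsilon(\cM)_{|\cY}$.
\item[\rm(ii)] Each $V_a(\resc\,\Upsilon(\cM))$ is coherent over $\pi^*\fR_X$ and flat over $\cO_{\PP^1_\lambda\times\C_\tau}$. Along $\tau=0$ we have $\bigcap_aV_a(\resc\,\Upsilon(\cM))=0$.
\item[\rm(iii)] $\resc\,\Upsilon(\cM)=\fM_0(*\tau)$ for any Malgrange extension $\fM_0$ of $\cM_0$.
\end{itemize}
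\end{thm}

Here $V_a(\resc\,\Upsilon(\cM))$ consists of the sections whose restriction to $\cY$ lies in $V_a(\cM_0(*\tau))$. Part (i) and the restriction of (ii) to $\cY$ give \cite[Theorem 1.5]{Moc21}. The rest is the refinement stated in \cite[\S6.2, \S6.4]{Moc21}.

\begin{cor}[{\cite[Corollary 1.6]{Moc21}}]\label{cor;main}
The $\cD_X$-module $\Xi_{\rm DR}(\cM)=\cM/(z-1)\cM$ has a unique $\mathbb{R}$-indexed coherent filtration $F^{\irr}$ such that, for each $a$, the analytified Rees module of $F^{\irr}_{a+\bullet}$ is the restriction of $V_a(\resc\,\Upsilon(\cM))$ to $\lambda=\tau$.
\end{cor}

\begin{rem}
The existence of Malgrange extensions of non-rescalable objects is neither used nor proved here. We do not revisit the applications of Theorem {\rm\ref{thm;main}} to functoriality and to Fourier transforms given in {\rm\cite{Moc21}}.
\qed
\end{rem}

\subsection{Outline of the proof}

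The Euler field $E=\lambda\del_\lambda+\tau\del_\tau$ acts locally finitely on $\resc\cM$. In \S\ref{s;euler} we prove that it does so on $\cM_0(*\tau)$. This property is stable under extensions, so we may pass to pure objects with strict support, and no gluing is needed. For those objects it can be tested at general points of $\tau=0$, where it follows from a comparison of two ranks.

In \S\ref{s;graded} we integrate $E$. We find that $V_a$ is the analytification of a graded module whose degrees are bounded below. By the Bernstein relation, $\theta$ is nilpotent modulo $(\lambda,\tau)$, and the graded Nakayama lemma gives (ii). The sections of degree $0$ define the Malgrange extension, and the same nilpotence gives its strong regularity. Its uniqueness is a statement about holonomic $\cD$-modules, which we prove in \S\ref{s;sr}.

Several ingredients are not ours. Mochizuki \cite{Moc21} observed that the rescaled Higgs field has no pole at $\tau=0$, and he uses Hartogs' theorem to pass from general points to all points. Lemma \ref{lem;rs} and the last step of Lemma \ref{lem;crit} are his arguments, which we include for completeness.

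For modules already algebraic in $z$, the grading of $V_a$ and the passage from it to $F^{\irr}$ are in \cite[\S2]{Sab24}, following \cite{Moc21}. The coherence over $\pi^*\cR_X$ is an additional hypothesis there. When $X$ is a point, our formula (\ref{eq;Firr}) is the description of $F^{\irr}$ in \cite{Sab10,SY}. Decompositions under an Euler field were obtained for monodromic mixed Hodge modules by T.~Saito \cite{TS} and by Chen and Dirks \cite{CD}. The averaging in Lemma \ref{lem;gen} is H.~Cartan's linearization argument.

\section{Preliminary}

\subsection{Good modules}

We call an $\cO$-module {\em good} if it is locally a directed union of coherent submodules (compare \cite[\S4.7]{Kas03}). Coherent modules over our rings of differential operators are good. Kernels, cokernels and localizations of good modules are good, and a finitely generated $\cO$-submodule of a good module is coherent.

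\begin{lem}\label{lem;supp}
If a function $g$ acts injectively on a good module $\cF$, then a section of $\cF$ which vanishes on $g\neq0$ is zero. If $g$ acts bijectively on good modules $\cF'\subset\cF$, then a section of $\cF$ which lies in $\cF'$ on $g\ne0$ lies in $\cF'$.
\end{lem}
\pf
Apply the Nullstellensatz to the coherent module generated by the section, in $\cF$ or in $\cF/\cF'$.
\qed

\begin{lem}\label{lem;rank}
Let $Z$ be a reduced analytic space, irreducible at $p$, and let $K$ be a good $\cO_Z$-module. Suppose that a function $g$, non-zero in $\cO_{Z,p}$, acts injectively on $K$, and that $K$ is locally free of rank $r$ on $g\neq0$. Then $K_p$ is torsion-free of rank $r$ over $\cO_{Z,p}$.
\end{lem}
\pf
Sections are determined by their restriction to $g\ne0$, so there is no torsion. Near $p$, every coherent submodule has generic rank at most $r$, and some member of the directed family has generic rank $r$.
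\qed

\subsection{Basic properties of integrable mixed twistor $\cD$-modules}\label{ss;twistor}

A module is {\em strict} if it is flat over $\cO_{\C_\lambda}$. The following properties of $\cP\in\cC(Y)$ are part of the definitions or among their first consequences. See \cite[Chapters 1, 3, 4, 7]{Sab05} and \cite[Chapter 7]{Moc15}.

\begin{itemize}
\item[(T1)] $\cP$ is a strict holonomic $\cR_Y$-module. Holonomic means coherent, with characteristic variety contained in $\C_\lambda\times\Lambda$ for a conic Lagrangian $\Lambda$. A strict holonomic module on any manifold is $\cO$-locally free of finite rank outside the product of $\C_\lambda$ and a nowhere dense analytic subset.

\item[(T2)] The weight filtration is a locally finite filtration of $\cP$ by $\widetilde{\cR}_Y$-submodules. Over any open subset of $Y$, its graded pieces are locally finite direct sums of objects of $\cC$ with strict support. Such an object has support $\C_\lambda\times T$ with $T$ irreducible, and any local function on $Y$ whose zero set is nowhere dense in $T$ acts injectively on it.

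\item[(T3)] Let $\cP$ have strict support $T$. Along the smooth part of $T$, it is the direct image of an object of $\cC(T_{\rm reg})$ (Kashiwara's equivalence, \cite[Proposition 7.2.8]{Moc15}). That object is locally free outside a nowhere dense analytic subset of $T$.

\item[(T4)] $\cP(*\tau)$ has a $V$-filtration $(V_a)_{a\in\mathbb{R}}$ along $\tau$. It is increasing, exhaustive and right continuous, and its jumps are discrete locally on $X$. Each $V_a$ is coherent over $V_0\cR_Y$ and stable under $\lambda^2\del_\lambda$, and $\tau V_a=V_{a-1}$. Each $V_a/V_{<a}$ is a strict holonomic module on $\{\tau=0\}$, on which $\theta+(a+1)\lambda$ is locally nilpotent.
\end{itemize}
By (T4), the modules $V_a/\tau V_a$ and $\cP(*\tau)/V_a$ have no $\lambda$-torsion.

\section{Strongly regular $\cD$-modules}\label{s;sr}

\subsection{A criterion}

Let $\Delta$ be a disc with coordinate $\mu$. In this section $Q$ is a holonomic $\cD_{\Delta\times X}$-module with $Q=Q(*\mu)$. We work with germs along $H=\{\mu=0\}$. For a local reduced equation $f$ of $H$, let $\cD_{/f}$ be the ring generated by $\cO$ and the vector fields which kill $f$.

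\begin{df}[{\cite[\S3.2]{Moc21}}]\label{df;sr}
$Q$ is regular along $H$ if each step of its $V$-filtration along $H$ is coherent over $\cD_{/f}$ for every such $f$. It is strongly regular if its pull back by $\mu=\nu^e$ is regular along $\nu=0$ for every $e\geq1$.
\qed
\end{df}

Extracting a root of another equation of $H$ gives locally isomorphic coverings, so the choice of $\mu$ is irrelevant. The functors $V_a$ and the ramified pull backs are exact. A good submodule of a coherent $\cD_{/f}$-module is coherent, because the ring is Noetherian. Hence strong regularity passes to subquotients and finite direct sums.

We call $Q$ {\em horizontal} if the symbol of $\del_\mu$ vanishes on its characteristic variety over $\mu\ne0$. By involutivity, this part of the variety is then the product of the zero section of $T^*(\Delta\setminus0)$ and a conic Lagrangian in $T^*X$. In particular, the support of $Q$ has the form $\Delta\times Z$.

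\begin{lem}\label{lem;crit}
Suppose that $Q$ is generated over $\cD(*\mu)$ by the entries of a column $\vs$ such that
\begin{equation}\label{eq;crit}
(\mu\del_\mu)^m\vs=A\vs,
\end{equation}
where $A$ is a matrix over $V_0\cD=\cO\langle\mu\del_\mu,\del_1,\dots,\del_n\rangle$ whose entries have order less than $m$. Then $Q$ is horizontal and strongly regular.
\end{lem}
\pf
Filter $L=V_0\cD\cdot\vs$ by the order of operators. Let $\xi_i$ and $\sigma$ be the symbols of $\del_i$ and $\mu\del_\mu$. The graded module is finitely generated over $\cO[\xi,\sigma]$ and killed by $\sigma^m$. So $Q$ is horizontal.

The ring $\cD_{/f}$ is generated by fields $\del_i+b_i\mu\del_\mu$ with $b_i\in\cO$. Since $\sigma$ acts nilpotently, the graded module is finitely generated over $\cO[\xi_i+b_i\sigma]$. Hence $L$, and with it each $f^{-k}L$, is coherent over $\cD_{/f}$. Locally, $V_aQ$ is contained in some $f^{-k}L$, so it is coherent too. Finally, the hypothesis is preserved by the substitution $\mu=\nu^e$.
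\qed

\subsection{Extension of morphisms}

The next proposition will give the uniqueness of Malgrange extensions. We prove it in \S\ref{ss;rigid}, after treating flat bundles.

\begin{prop}\label{prop;rigid}
Let $Q_1=Q_1(*\mu)$ and $Q=Q(*\mu)$ be strongly regular, with $Q$ horizontal. Any morphism $\psi:Q_1\to Q$ defined on $\mu\neq0$ extends uniquely across $H$.
\end{prop}

\subsubsection{Meromorphic flat bundles}

\begin{lem}\label{lem;rs}
A strongly regular meromorphic flat bundle with poles on $H$ is regular singular.
\end{lem}
\pf
It suffices to check this at general points of $H$ \cite{Del70}. There, after a ramification, the formal completion splits as $\bigoplus\widehat{Q}_{\fa}$, where $\widehat{Q}_{\fa}$ has a lattice $L_{\fa}$ on which $\nabla-d\fa$ is logarithmic \cite{Mal96}.

Suppose that some $\fa$ has a pole. At a general point, $\fa=f^{-l}$ for a reduced equation $f$ of the divisor. The vector fields which kill $f$ preserve each $f^kL_{\fa}$, so $\widehat{Q}_{\fa}$ is not finitely generated over $\widehat{\cO}\otimes\cD_{/f}$. On the other hand, the image of $\widehat{\cO}\otimes V_0Q$ in $\widehat{Q}_{\fa}$ contains some $f^kL_{\fa}$. It is stable under $f\del_f$, which raises pole orders by exactly $l$. So the image is all of $\widehat{Q}_{\fa}$, which contradicts strong regularity.
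\qed

\subsubsection{Proof of Proposition \ref{prop;rigid}}\label{ss;rigid}

Uniqueness follows from Lemma \ref{lem;supp}, so we work near a point $p=(0,x)$.

Let $0\to Q'\to Q\to Q''\to0$ be an exact sequence of localized modules. If the proposition holds for the targets $Q'$ and $Q''$, then it holds for $Q$. Indeed, we first extend $Q_1\to Q''$ and form the strongly regular module $Q_2=Q_1\times_{Q''}Q$. On $\mu\ne0$, the map $(u,v)\mapsto\psi(u)-v$ sends $Q_2$ to $Q'$, so it extends. Since $Q_2\to Q_1$ is surjective, $\psi$ extends.

We use Noetherian induction on the support $\Delta\times Z$ of $Q$. Fix an irreducible component $Z_1$ of the germ $Z$. Choose $g\in\cO_{X,x}$, not identically zero on $Z_1$, such that on $\mu g\neq0$ the set $Z=Z_1$ is smooth and $Q$ is the direct image of a flat bundle on $\Delta\times Z$. The $g$-power torsion submodule of $Q$ has smaller support. Dividing by it, we may assume that $Z$ is irreducible and that $g$ acts injectively on $Q$.

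We may also replace $Q_1$ by the localization of its largest quotient supported on $\Delta\times Z$. (That quotient is dual to the submodule of the dual of $Q_1$ supported there.) Outside $\{0\}\times Z'$, for a nowhere dense analytic subset $Z'\subset Z$, both modules are then, near $H$, direct images of meromorphic flat bundles on $\Delta\times Z$ with poles on $\mu=0$.

These bundles are strongly regular. Indeed, the direct image of a module $K$ on $\{x_1=\dots=x_l=0\}$ has the $V$-filtration $(V_aK)[\del_1,\dots,\del_l]$, and we may use equations $f$ independent of $x_1,\dots,x_l$. By Lemma \ref{lem;rs} the bundles are regular singular. Hence $\psi$ extends to the complement of $\{0\}\times Z'$ \cite{Del70}.

Let $I=(f_1,\dots,f_l)$ be the ideal of $Z$. It remains to show that a section $t$ of $Q$, defined near $p$ outside $\{0\}\times Z'$ and killed by $I^k$, extends to $p$. We use induction on $k$.

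Let $k=1$, and let $K\subset Q$ be the subsheaf killed by $I$. By Lemma \ref{lem;rank}, $K_p$ is torsion-free of finite rank. Choose a maximal independent family $s_1,\dots,s_r$ in it. Then $t=\sum a_is_i$, where the $a_i$ are meromorphic on $\Delta\times Z$ outside a subset of codimension at least two. By Levi's extension theorem \cite[Chapter 9]{GR}, they are meromorphic at $p$. So $ht\in K_p$ for some non-zero $h\in\cO_{\Delta\times Z,p}$. Lemma \ref{lem;supp}, applied to $hK\subset K$ and the function $\mu$, gives $ht\in hK_p$. Hence $t\in K_p$.

Let $k>1$. The sections $f_it$ extend by induction. Apply Lemma \ref{lem;supp} to the image of $(f_1,\dots,f_l):Q\to Q^{l}$. We obtain $t'\in Q_p$ with $f_it'=f_it$ for all $i$. Then $t-t'$ is killed by $I$, so it extends.
\qed

\section{Local finiteness of the Euler vector field}\label{s;euler}

\subsection{Statement}

The operator $\lambda E=\lambda^2\del_\lambda+\theta$ belongs to $\widetilde{\cR}_Y$. We say that $E$ {\em acts} on a strict module $\cP$ if $(\lambda E)\cP\subset\lambda\cP$. Note that
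\begin{equation}\label{eq;comm}
[E,\eta]=\eta\qquad(\eta=\lambda,\ \tau,\ \eth_i,\ \theta).
\end{equation}
If $E$ acts on $\cP\in\cC(Y)$ over $\tau\ne0$, then it acts on $\cP(*\tau)$ by Lemma \ref{lem;supp}. It preserves each $V_a$, because $\cP(*\tau)/V_a$ has no $\lambda$-torsion.

A germ $s$ at $p$ is {\em $E$-finite} if $\sum_j\cO_pE^js$ is finitely generated over $\cO_p$. Equivalently, $s$ is killed by a monic operator $E^m+\sum_{j<m}a_jE^j$ with $a_j\in\cO_p$. The $E$-finite germs form an $\cO_p$-submodule. A module is $E$-finite if all its germs are.

This property passes to submodules and quotients. It also passes to extensions, since a product of monic operators is monic. The module $\resc\cM$ is $E$-finite, because it is generated over $\cO$ by pull backs of sections of $\cM$, which are killed by $E$.

\begin{prop}\label{prop;fin}
If $\cP\in\cC(Y)$ is $E$-finite on $\tau\ne0$, then $\cP(*\tau)$ is $E$-finite on $\cY$.
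\end{prop}

We treat general points in \S\ref{ss;gen}, and finish the proof in \S\ref{ss;fin}.

\subsection{General points of $\tau=0$}\label{ss;gen}

\begin{lem}\label{lem;smooth}
Suppose that $E$ acts on $\cP\in\cC(Y)$ over $\tau\neq0$. There is a dense open subset $X^\circ\subset X$ such that $\cP(*\tau)$ is $E$-finite at all points of $\C_\lambda\times\{0\}\times X^\circ$.
\end{lem}
\pf
Put $V=V_0(\cP(*\tau))$. Since the $E$-stable modules $\tau^{-k}V$ exhaust $\cP(*\tau)$, it suffices to show that the stalks of $V$ are finitely generated over $\cO$. By (T1) and (T4), near a general point of $X$ we may assume that $\cP$ is locally free of rank $r$ on $0<|\tau|<\epsilon$, and that $V/\tau V$ is locally free of rank $r'$ over $\cO_{\C_\lambda\times X}$.

We first prove $r'=r$ by looking at $\lambda=0$. The module $V/\lambda V$ is finitely generated over the commutative ring $\cO_Y[\xi,\sigma]$, where $\xi_i$ and $\sigma$ are the classes of $\eth_i$ and $\theta$. It has no $\tau$-torsion: if $\tau v=\lambda w$, then $w\in\tau V$ by (T4), and so $v\in\lambda V$.

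On $\tau\ne0$, the module $V/\lambda V$ is a vector bundle of rank $r$, on which $E$ acts as a connection along $\tau\del_\tau$. For $\eta=\xi_i$ or $\eta=\sigma$, formula (\ref{eq;comm}) gives
\[
\tau\del_\tau\tr(\eta^k)=\tr[E,\eta^k]=k\tr(\eta^k).
\]
Thus $\tr(\eta^k)=\tau^kc_k(x)$, and the characteristic polynomial of $\eta$ is holomorphic across $\tau=0$. By the Cayley--Hamilton theorem and Lemma \ref{lem;supp}, each $\eta$ satisfies a monic equation over $\cO_Y$ on $V/\lambda V$. Hence $V/\lambda V$ is a coherent $\cO_Y$-module of rank $r$ without $\tau$-torsion. Its restriction $V/(\lambda,\tau)V$ to $\tau=0$ therefore has generic rank $r$. This proves $r'=r$.

Now let $p$ be any point of $\tau=0$. Lift a basis of $(V/\tau V)_p$ to $s_1,\dots,s_r\in V_p$. Dividing repeatedly by $\tau$, we see that
\begin{equation}\label{eq;div}
\textstyle\sum a_is_i\in\tau^kV_p\quad\Longrightarrow\quad a_1,\dots,a_r\in\tau^k\cO_p.
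\end{equation}
In particular, the $s_i$ are independent.

Let $s\in V_p$. By Lemma \ref{lem;rank}, $V_p$ is torsion-free of rank $r$, so $hs=\sum h_is_i$ with $h\ne0$. For each $k$ we can write $s\equiv\sum b_is_i$ modulo $\tau^kV_p$. Then (\ref{eq;div}) gives $h_i\in(h,\tau^k)$. By Krull's intersection theorem, $h$ divides each $h_i$. Hence $V_p=\bigoplus\cO_ps_i$.
\qed

\subsection{Proof of Proposition \ref{prop;fin}}\label{ss;fin}

Fix $p=(\lambda_0,0,x)$. The graded pieces in (T2) are strict. So, on $\tau\ne0$, the operator $E$ preserves the weight filtration and the summands of its graded pieces. Since $E$-finiteness passes to extensions, we may assume that $\cP$ has strict support $T$, and that $T\not\subset\{\tau=0\}$.

On $\tau\ne0$, the module $\cP$ is locally generated by an $E$-stable coherent $\cO$-submodule. The annihilator of this submodule is an $E$-stable ideal. So $T$ is invariant under the flow of $\tau\del_\tau$, that is, $T=\C_\tau\times Z$. After shrinking $X$ and decomposing again, we may assume that $Z$ is irreducible at $x$.

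Let $I=(f_1,\dots,f_l)\subset\cO_X$ be the ideal of $Z$, and let $K_k\subset\cP(*\tau)$ be the subsheaf killed by $I^k$. The $K_k$ exhaust $\cP(*\tau)$. The exact sequences
\[
0\longrightarrow K_1\longrightarrow K_k\xrightarrow{(f_1,\dots,f_l)}K_{k-1}^{\oplus l}
\]
commute with $E$. So it suffices to treat $K=K_1$.

Along the smooth part of $Z$, the module $K$ is locally the localization of the object in (T3), up to a twist by a power of $\lambda$, which adds a constant to $E$. By Lemma \ref{lem;smooth} and the hypothesis, there is a dense open subset $Z^\circ\subset Z$ such that
\begin{equation}\label{eq;known}
\mbox{$K$ is $E$-finite on $\{\tau\ne0\}$ and on $\C_\lambda\times\{0\}\times Z^\circ$.}
\end{equation}
By (T2), (T3) and Lemma \ref{lem;rank}, $K_p$ is torsion-free of finite rank over $R=\cO_{\C^2\times Z,p}$.

Let $0\neq s\in K_p$, and take the largest $m$ such that $s,Es,\dots,E^{m-1}s$ are independent over $R$. There is a non-zero $h\in R$ with $hE^ms\in\sum_{i<m}RE^is$. On one fixed neighbourhood of $p$, after inverting $h$, we obtain unique expressions
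\[
E^js=\sum_{i<m}a_{j,i}E^is,\qquad a_{j,i}\in\cO_{\C^2\times Z}[h^{-1}]\qquad(j\ge0).
\]

Let $\widetilde{Z}$ be the normalization of $Z$. Consider the finitely many irreducible components of $\{h=0\}\subset\C^2\times\widetilde{Z}$ through the point above $p$. Each of them either meets $\{\tau\neq0\}$ or is a component of $\{\tau=0\}$. In both cases it contains a point where (\ref{eq;known}) applies.

At that point finitely many of the $E^js$ generate all the others. Hence the pole orders of the $a_{j,i}$ along the component are bounded independently of $j$. By normality, there is $e$ such that all $h^ea_{j,i}$ lie in the normalization $\widetilde{R}$ of $R$. Thus $\sum_jRE^js$ embeds in $(h^{-e}\widetilde{R})^m$, which is a finitely generated $R$-module. So $s$ is $E$-finite.
\qed

\section{Rescalable objects and Rees modules}\label{s;graded}

Let $\cM$ and $\cM_0$ be as in Theorem \ref{thm;main}. We put $\cN=\cM_0(*\tau)$ and $V_a=V_a\cN$. By Proposition \ref{prop;fin}, $\cN$ is $E$-finite.

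\subsection{Homogeneous sections}

By Lemma \ref{lem;supp}, $\cN$ is a subsheaf of the direct image $\cJ$ of $\resc\cM$ on $\cY$. The action $c(\lambda,\tau,x)=(c\lambda,c\tau,x)$ of $\C^*$ preserves $z=\lambda/\tau$. So there are pull back maps $c^*$ on sections of $\cJ$. They satisfy $c^*\circ\eta=c\,\eta\circ c^*$ for $\eta$ as in (\ref{eq;comm}).

Let $\vs$ be a column of sections of $\cN$ on an open set $\Omega$, with $E\vs=B\vs$ for a holomorphic matrix $B$. Let $t\in\C$, and let $\Omega'$ be an open set with $e^{ut}\Omega'\subset\Omega$ for $0\le u\le1$. Then, on $\Omega'$,
\begin{equation}\label{eq;flow}
(e^t)^*\vs=\Phi_t\vs,\qquad\mbox{where}\quad \del_t\Phi_t=(B\circ e^t)\Phi_t,\quad\Phi_0=1.
\end{equation}
It is enough to check this locally on $\tau\ne0$ and for small $t$. There $E=\tau\del_\tau$ in the coordinates $(z,\tau,x)$, and we can choose an invertible matrix $\Psi$ with $E\Psi=B\Psi$. The column $\Psi^{-1}\vs$ is killed by $E$, so it is pulled back from $\cM$. This gives (\ref{eq;flow}) with $\Phi_t=(\Psi\circ e^t)\Psi^{-1}$.

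The point of (\ref{eq;flow}) is that $\Phi_t$ is holomorphic across $\tau=0$, as the solution of a linear differential equation with holomorphic parameters.

We say that a section $s$ is {\em homogeneous of degree} $k\in\mathbb{Z}$ if $Es=ks$.

\begin{lem}\label{lem;gen}
Each $V_a\subset\cJ$ is $\C^*$-invariant. Each $x\in X$ has a neighbourhood $U$ such that $V_a$ is generated over $V_0\cR_Y$ on $\C^2\times U$ by finitely many homogeneous sections.
\end{lem}
\pf
Near any point, $V_a$ has finitely many generators. By $E$-finiteness, we can enlarge them to a column $\vs$ with $E\vs=B\vs$. By (\ref{eq;flow}), $c^*$ preserves $V_a$ near that point for all $c$ close to $1$. Covering a path from $1$ to $c$ by finitely many such steps, we obtain the invariance. In particular, a homogeneous germ $s$ of degree $k$ at $p=(0,0,x)$ extends to a section of $V_a$ on some $\C^2\times U$, by the formula $s=c^{-k}c^*s$ with $c$ small.

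Now take $\vs$ at $p$, and choose it to be a minimal generating system of the $\cO_p$-module $\cO_p\vs$. Let $\Omega$ be a small polydisc around $p$, and put $t_0=2\pi\sqrt{-1}$. Then (\ref{eq;flow}) holds on $\Omega$ for imaginary $t$, and $\Phi_t(p)=e^{tB(p)}$.

Since $\Phi_{t_0}\vs=\vs$, minimality gives $e^{t_0B(p)}=1$. So we may assume that $B(p)$ is diagonal with integer entries $k_i$. Put
\[
\vs'=\Bigl(\frac1{t_0}\int_0^{t_0}e^{-tB(p)}\Phi_t\,dt\Bigr)\vs.
\]
The matrix in parentheses is the identity at $p$, so $\cO_p\vs'=\cO_p\vs$. The entry $s'_i$ is the $k_i$-th Fourier coefficient of $s_i$ for the circle action on the Fr\'echet space of sections of the coherent sheaf $\cO\vs$ over $\Omega$. It is therefore homogeneous of degree $k_i$. The $s_i'$ generate $V_a$ near $p$, and hence on some $\C^2\times U$ by invariance.
\qed

\subsection{The Rees module}

Let $G\subset q_*\cN$ be the sheaf of homogeneous sections of degree $0$, and put $G_a=G\cap q_*V_a$. Sections of $G$ over $U$ are pull backs of sections of $\cM$ over $\C_z\times U$. The sheaf $G=\bigcup G_a$ is stable under $z=\tau^{-1}\lambda$, $z\del_i=\tau^{-1}\eth_i$ and $z^2\del_z=\tau^{-1}\lambda^2\del_\lambda$.

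Since $\tau^{-k}V_a=V_{a+k}$, the homogeneous sections of $V_a$ form the Rees module
\[
W_a=\bigoplus_{k\in\mathbb{Z}}W_a^k,\qquad W_a^k=\tau^kG_{a+k}.
\]
It is a graded module over $S\langle\eth_i,\theta\rangle$, where $S=\cO_X[\lambda,\tau]$.

\begin{prop}\label{prop;rees}
The natural map $\cO_{\cY}\otimes_SW_a\to V_a$ is an isomorphism. Each $W_a^k$ is $\cO_X$-coherent. Locally on $X$, the module $W_a$ is finitely generated over $S\langle\eth_i,\theta\rangle$, and hence $W_a^k=0$ for $k\ll0$.
\end{prop}
\pf
Let $v_1,\dots,v_m$ be homogeneous sections of $V_a$ on $\C^2\times U$. Give the $i$-th basis vector of $\cO^m$ the degree of $v_i$. The sheaf $\cF\subset\cO^m$ of relations among the $v_i$ is coherent, $E$-stable and $\C^*$-invariant.

Let $p=(0,0,x)$ and $f\in\cF_p$. Modulo $(\lambda,\tau)^d$, each homogeneous component of $f$ is obtained by applying a polynomial in $E$ to $f$. By Krull's theorem, the components of $f$ therefore lie in $\cF_p$, and $f$ lies in the submodule which they generate. So $\cF_p$ is generated by finitely many homogeneous elements of $S^m$. By coherence and invariance, these generate $\cF$ on $\C^2\times U'$ for a neighbourhood $U'$ of $x$.

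It follows that $\sum Sv_i$ is a finitely presented graded $S$-module on $U'$, and that $\cO\otimes_S\sum Sv_i=\sum\cO v_i$. Passing to the limit over finite families, we see that $\cO\otimes_SW_a\to V_a$ is injective. It is surjective by Lemma \ref{lem;gen}.

Finally, write a homogeneous germ at $p$ in terms of the generators in Lemma \ref{lem;gen}, and take the homogeneous component of this relation. We find that the same sections generate $W_a$ over $S\langle\eth_i,\theta\rangle$. In particular, $W_a^k$ is locally a graded piece of some $\sum Sv_i$, so it is coherent.
\qed

\subsection{Regularity and flatness}

We put $\fV_a=\cO_{\fY}(*\infty)\otimes_SW_a$. Its restriction to $\cY$ is $V_a$.

\begin{prop}\label{prop;reg}
$\fV_a$ is coherent over $\pi^*\fR_X$ and flat over $\cO_{\PP^1_\lambda\times\C_\tau}$. Along $\tau=0$ we have $\bigcap_l\tau^l\fV_a=0$.
\end{prop}
\pf
We work locally on $X$. Write $W=W_a$ and $\Wb=W/(\lambda,\tau)W$. Then $\Wb$ is a finitely generated graded module over the commutative ring $\cO_X[\xi,\sigma]$. By (T4), a finite product of factors $\theta+(b+1)\lambda$ with $a-1<b\le a$ sends the generators of $W$ into $W_{a-1}=\tau W$. Hence, for some $m\geq1$,
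\begin{equation}\label{eq;nil}
\sigma^m\Wb=0.
\end{equation}
So $\Wb$ is finitely generated over $\cO_X[\xi]$.

By (T4), $(\tau,\lambda)$ is a regular sequence on $W$. The degrees of $W$ are bounded below. By the graded Nakayama lemma, any homogeneous lift of a homogeneous $\C$-basis of a stalk $\Wb_x$ is a basis of $W_x$ over $\C[\lambda,\tau]$. Put $F_kW=S\cdot\bigoplus_{j\le k}W^j$. Then $F_kW/F_{k-1}W=\C[\lambda,\tau]\otimes_{\C}\Wb^k$.

Since $\cO_{\fY}(*\infty)$ is flat over $S$, we obtain an exhaustive filtration of $\fV_a$ with
\[
F_k=0\quad(k\ll0),\qquad \eth_iF_k\subset F_{k+1},\qquad F_k/F_{k-1}=(q^*\Wb^k)(*\infty).
\]
The $F_k$ are coherent over $\cO_{\fY}(*\infty)$, and the graded module is finitely generated over $\cO_{\fY}(*\infty)[\xi]$. Thus $F$ is a good filtration, and $\fV_a$ is coherent over $\pi^*\fR_X$.

The pull back of a coherent $\cO_X$-module by $q$ is flat over $\PP^1_\lambda\times\C_\tau$. So the graded pieces are flat, and hence so is $\fV_a$.

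Finally, suppose that a germ of $F_k$ at a point of $\tau=0$ lies in every $\tau^l\fV_a$. It lies in every $\tau^lF_k$, because $\fV_a/F_k$ has no $\tau$-torsion. Its class in $(q^*\Wb^k)(*\infty)$ is then divisible by every power of $\tau$, so it is zero. By descending induction on $k$, the germ is zero.
\qed

\subsection{Proof of Theorem \ref{thm;main}}

With $z$ acting as $\lambda/\tau$ in the second formula, we define
\[
\fM=\cO_{\PP^1\times X}(*\infty)\otimes_{\cO_X[z]}G,\qquad
\fN=\cO_{\fY}(*D)\otimes_{\cO_X[z]}G.
\]
Both are good, because $G$ is a union of coherent $\cO_X$-modules. Since $\bigcup W_a=G[\tau^{\pm1}]$ and $S[\tau^{-1}]=\cO_X[z,\tau^{\pm1}]$, we have $\fN=\bigcup\fV_a$. So $\fN_{|\cY}=\cN$ by Proposition \ref{prop;rees}.

Restricting this equality to $\tau=1$, we see that $\fM$ extends $\cM$. By Lemma \ref{lem;supp}, it is a subsheaf of the direct image of $\cM$. It is stable under $z\del_i$ and $z^2\del_z$, because $G$ is.

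By construction, $\varphi_1^*\fM(*\varphi_0^{-1}D)=\varphi_0^*\fN$. The natural map $\fN\to\varphi_{0*}\varphi_0^*\fN$ is an isomorphism outside $D$. Both sides are localized along $D$, and both are good, the target by Grauert's theorem. By Lemma \ref{lem;supp}, we obtain
\begin{equation}\label{eq;ident}
\resc\fM=\fN,\qquad \resc\fM_{|\cY}=\cM_0(*\tau),\qquad V_a(\resc\fM)=\fV_a.
\end{equation}

\subsubsection{Proof of (i) and (ii)}

By (\ref{eq;ident}) and Proposition \ref{prop;reg}, it remains to show that $\fM$ is the unique Malgrange extension of $\cM$.

Locally on $X$, choose $k$ such that $W=W_0$ is generated in degrees at most $k$. Let $\vs$ be a column of $\cO_X$-generators of $W^k$. For $j\ge0$, the sheaf $W^{k+j}$ is obtained from $\vs$ by operators of degree $j$ in $S\langle\eth_i,\theta\rangle$. By (\ref{eq;nil}),
\[
\theta^m\vs=(\lambda A_1+\tau A_2)\vs,
\]
where $A_1$ and $A_2$ are matrices of operators of degree $m-1$.

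We restrict to $\lambda=1$. There $\tau=\mu$ and $\theta=\mu\del_\mu$, and $\cN$ restricts to $\fM_{|z\ne0}$. So $\fM_{|z\ne0}$ is generated over $\cD(*\mu)$ by a column $\vs$ which satisfies (\ref{eq;crit}).

Over $\mu\ne0$, this equation and (T1) place the characteristic variety in the product of the zero section and a conic Lagrangian in $T^*X$. So the coherent module $\cD\vs$ is holonomic on $\mu\ne0$. A coherent $\cD$-module which is holonomic outside a hypersurface has a holonomic localization along it \cite{Kas78}. Hence $\fM_{|z\ne0}$ is holonomic. By Lemma \ref{lem;crit}, it is horizontal and strongly regular. Thus $\fM$ is a Malgrange extension.

If $\fM'$ is another one, then $\fM'\subset\fM$ by Proposition \ref{prop;rigid}, and $\fM'=\fM$ by Lemma \ref{lem;supp}. Proposition \ref{prop;rigid} also shows that $\Upsilon(\cM)=\fM$ is functorial in $\cM$.
\qed

\subsubsection{Proof of (iii)}

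Put $\kappa=1/\lambda$. On $\lambda\neq0$, the module $\fN$ is the pull back of $\fM$ by $\mu=\kappa\tau$, so it is holonomic. It is generated by $\vs$ over $\cD(*\kappa\tau)$, and hence locally by $\tau^{-l}\vs$ over $\cD(*\kappa)$ for large $l$.

This column satisfies the equation obtained from (\ref{eq;crit}) by replacing $\mu$ with $\kappa\tau$ and $\mu\del_\mu$ with $\kappa\del_\kappa$. By Lemma \ref{lem;crit}, applied with $Y$ in place of $X$, the module $\fN$ is horizontal and strongly regular along $\kappa=0$.

By Proposition \ref{prop;rigid}, the map $\cM_0\to\cN$ extends to $\fM_0\to\fN$. The induced map $\fM_0(*\tau)\to\fN$ is an isomorphism on $\kappa\ne0$, and hence everywhere by Lemma \ref{lem;supp}.
\qed

\subsection{Proof of Corollary \ref{cor;main}}

Put $M=\Xi_{\rm DR}(\cM)$. Since $\cM=\cO\otimes_{\cO_X[z]}G$, we have $M=G/(z-1)G$. We define
\begin{equation}\label{eq;Firr}
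F^{\irr}_aM=\mathop{\rm Im}\bigl(G_a\longrightarrow G/(z-1)G\bigr).
\end{equation}
This is an increasing, exhaustive and right continuous filtration by coherent $\cO_X$-modules.

The stalks of $W_a$ are free over $\C[\lambda,\tau]$. So $W_a/(\lambda-\tau)W_a$ has no $\lambda$-torsion, and it embeds in its localization $M[\lambda^{\pm1}]$. The image is the Rees module $\bigoplus_k\lambda^kF^{\irr}_{a+k}M$.

The associated graded module is $W_a/(\lambda,\tau)W_a$, which is finitely generated over $\cO_X[\xi]$. Hence $F^{\irr}_{a+\bullet}$ is a coherent filtration. By Proposition \ref{prop;rees}, the analytification of its Rees module is $V_a/(\lambda-\tau)V_a$. The filtration is unique, because a Rees module is recovered from its analytification by taking homogeneous sections.
\qed

\end{document}
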